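\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\ez}{\boldsymbol{e}_3}
\newcommand{\cc}{c_{\mathrm{cp}}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title{Domain walls in spintronic nanowires\\ for arbitrary spin polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study travelling and precessing domain walls of the axially symmetric Landau--Lifschitz--Gilbert--Slonczewski equation. Siemer, Ovsyannikov and Rademacher constructed flat and non-flat walls for small polarization ratio and asked whether such walls exist for every ratio in $(-1,1)$. We show that they do, for every current, damping and easy-axis anisotropy. A Lyapunov function gives walls in an explicit region of fields, speeds and frequencies. Above an explicit field we obtain non-flat walls, and a wall moving at the linear spreading speed. A degree argument gives monotone standing and slowly moving walls at suitable fields. In particular, every speed occurs. For an arbitrary prescribed field we still need a smallness condition, but it is implied by an absolute bound on the polarization ratio, and it holds for any ratio if the current is weak.
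\end{abstract}

\section{Introduction}
A domain wall (DW) in a ferromagnetic nanowire separates two regions of opposite magnetization. Moving such walls by spin-polarized currents is the basis of proposed storage devices~\cite{Parkin}. Under axial symmetry the magnetization $\m(x,t)\in\mathbb S^2$ obeys the Landau--Lifschitz--Gilbert--Slonczewski equation
\begin{equation}\label{LLGS}
\partial_t\m-\alpha\,\m\times\partial_t\m=-\m\times\big(\partial_x^2\m+(h-\mu m_3)\ez\big)+\frac{\beta\,\m\times(\m\times\ez)}{1+\cc m_3}.\tag{LLGS}
\end{equation}
Throughout, the damping $\alpha>0$, the anisotropy $\mu<0$, the current $\beta\ge0$ and the polarization ratio $\cc\in(-1,1)$ are arbitrary unless restricted explicitly, and $h\in\R$ is the applied field. For $\beta\cc=0$ the equation reduces to the variational Landau--Lifschitz--Gilbert (LLG) equation.

\begin{Definition}
A \emph{DW} with speed $s$ and frequency $\Omega$ is a solution $\m=\mathcal R_{\Omega t}\uu(\xi)$, $\xi=x-st$, with $(\uu,\uu')\to(\pm\ez,0)$ as $\xi\to\mp\infty$. Here $\mathcal R$ denotes rotation about $\ez$. Let $q$ be the derivative of the azimuth of $\uu$. Following~\cite{SOR}, the DW is \emph{homogeneous} if $q\equiv0$, and \emph{flat} if $|q|$ has a limit in $[0,\infty]$ at each end. Otherwise it is \emph{inhomogeneous}, respectively \emph{non-flat}.
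\end{Definition}

Goussev, Robbins and Slastikov~\cite{GRS} found explicit homogeneous DWs of the LLG equation. Melcher and Rademacher~\cite{MR} constructed fronts for every $\cc$ and $|s|\gg1$ by singular perturbation. For suitable fields these are DWs, whose width diverges with $|s|$. Siemer, Ovsyannikov and Rademacher~\cite{SOR} perturbed the explicit DWs to $0<|\cc|\ll1$, with a bound on $\cc$ that depends on all other parameters. They distinguished a codim-0, a center and a codim-2 case. In the center case, which occurs at
\[
h^*=\beta/\alpha-2\mu(1+\alpha^2)/\alpha^2,
\]
they discovered non-flat DWs. In their outlook they asked whether flat or non-flat DWs exist for every $\cc\in(-1,1)$.

Two later papers give predictions far from the explicit family. For the LLG equation, Goussev, Robbins, Slastikov and Vasylkevych~\cite{GRSV} derived a cone of speeds and frequencies from the linearization at $\pm\ez$, and confirmed numerically that it carries DWs. They also identified the wall selected at high fields with the one at the linear spreading speed. Rademacher and Siemer~\cite{RS} computed this speed for all $\cc$, observed the corresponding walls in simulations, and continued standing DWs numerically in $\cc$.

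\medskip
Our main results treat each of the three cases for \emph{all} $\cc\in(-1,1)$ and $\beta\ge0$.
\begin{itemize}
\item Codim-0 (Theorem~\ref{t:0}): a DW exists whenever $(h,s,\Omega)$ satisfies an explicit inequality. For $\cc\ge0$ and speeds above an explicit bound, this is exactly the condition that $-\ez$ be a sink of the profile equation. For the LLG equation we obtain the whole cone of~\cite{GRSV}.
\item Center (Theorem~\ref{t:c}): non-flat DWs, and a DW at the linear spreading speed, exist for all $h$ above an explicit threshold. For the LLG equation the threshold is the sharp value $\beta/\alpha-\mu$.
\item Codim-2 (Theorem~\ref{t:2}): monotone standing DWs, and monotone DWs of every small speed, exist at suitable fields.
\end{itemize}
This answers the question of~\cite{SOR} when the field may be chosen. We do not prove that a DW exists for every pair $(h,\cc)$. In that direction, Theorem~\ref{t:all} gives a DW for every $h$ if $|\cc|$ or $\beta\cc^2/((1-\cc^2)|\mu|)$ is below an absolute constant. We also show that flat DWs with $\cc\neq0$ occur in the center case (Proposition~\ref{p:flat}), where the computations in~\cite{SOR} had suggested that there are none.

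\medskip
Section~\ref{s:model} sets up the profile equation. Section~\ref{s:dw} contains the theorems and the shorter proofs, and \S\ref{s:disc} discusses what remains open. Theorems~\ref{t:c}, \ref{t:2} and~\ref{t:all} are proved in the Appendix.

\section{Model equations and coherent structure form}\label{s:model}
\subsection{Coherent structure ODE}
Let $\theta$ be the polar angle of $\uu$. We set $n=-\cos\theta$, $p=\theta'/\sin\theta$ and $z=p+\rmi q$, so that a DW runs from $n=-1$ to $n=1$. We abbreviate
\begin{gather*}
\kappa=(\alpha+\rmi)s,\qquad a=h-\Omega,\qquad b=\alpha\Omega,\\
g(n)=\frac{\beta}{1-\cc n},\qquad f(n)=\alpha(h+\mu n)-g(n),\qquad C(n)=a+\mu n+\rmi\,(b-g(n)).
\end{gather*}
The states $+\ez$ and $-\ez$ are linearly stable in~\eqref{LLGS} if $f(-1)>0$ and $f(1)<0$, respectively~\cite{MR}. Away from the poles the profile satisfies~\cite{MR,SOR}
\begin{equation}\label{e:ode}
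n'=(1-n^2)p,\qquad z'=nz^2-\kappa z+C(n).
\end{equation}
In the stereographic coordinate $\psi=(u_1-\rmi u_2)/(1-u_3)$ we have $z=-\psi'/\psi$ and
\begin{equation}\label{e:psi}
\psi''+\kappa\psi'+C(n)\psi=\frac{2\bar\psi\,\psi'^2}{1+|\psi|^2},\qquad 1-n=\frac{2|\psi|^2}{1+|\psi|^2}.
\end{equation}
The coordinate $1/\psi$ satisfies the same differential equation with $-C(n)$ in place of $C(n)$. Thus the profile equation is an analytic ODE on the tangent bundle $T\mathbb S^2$, and its orbits may cross the poles. Its equilibria $(\pm\ez,0)$ will be denoted by $\pm\ez$. Rescaling $\xi$ multiplies $z$ and $s$ by a common factor, and $h,\Omega,\mu,\beta$ by its square.

\begin{Remark}
For $\beta\cc\ne0$ every DW is inhomogeneous, cf.~\cite{MR}. Indeed, $q\equiv0$ gives $sp=b-g(n)$, so $s\ne0$ and $p$ is a rational function of $n$ with a simple pole at $1/\cc$. Then $p'=(1-n^2)p\,\partial_np$ has a triple pole there, which the right-hand side of~\eqref{e:ode} does not have.
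\end{Remark}

As in the mechanical analogy of~\cite{GRSV}, we use the energy $E$ and the angular momentum $J$ of the profile. We add a third quantity $Q$.

\begin{Lemma}\label{l:id}
The functions
\[
E=\tfrac12|\uu'|^2-an-\tfrac\mu2n^2,\qquad J=u_1u_2'-u_2u_1',\qquad Q=\alpha n'+J+(1+\alpha^2)sn
\]
are smooth on $T\mathbb S^2$, and along profiles
\begin{align*}
E'&=(1-n^2)\big(q(b-g)-\alpha s|z|^2\big),\\
J'&=(1-n^2)(b-g-sp-\alpha sq),\\
Q'&=(1-n^2)\big(f-\alpha n|z|^2\big).
\end{align*}
\end{Lemma}
\begin{proof}
We have $|\uu'|^2=(1-n^2)|z|^2$ and $J=(1-n^2)q$. Differentiation with~\eqref{e:ode} gives the first two identities, as well as
\[
n''=(1-n^2)(a+\mu n+sq-\alpha sp-n|z|^2).
\]
The third identity follows because $\alpha a+b=\alpha h$.
\end{proof}
In particular $|E'|\le\mathrm{const}\,(1+|E|)$, so all profiles exist on $\R$.

\subsection{Asymptotic states}
Set $D_\pm=\kappa^2/4\mp C(\pm1)$. By~\eqref{e:psi}, the eigenvalues at the pole $n=\pm1$ are $-\kappa/2+\sqrt{D_\pm}$ and $-\kappa/2-\sqrt{D_\pm}$, together with their conjugates. We call the pole a \emph{saddle} if the real parts of these two numbers have opposite signs. The stable and the unstable manifold of a saddle each consist of the pole and, up to rotation, a single orbit.

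\begin{Lemma}\label{l:poles}
\begin{enumerate}
\item[(i)] If $f(-1)>0$, then $+\ez$ is a saddle. If $f(1)<0$, then $-\ez$ is a saddle.
\item[(ii)] The pole $-\ez$ is a hyperbolic sink if and only if
\begin{equation}\label{e:cone}
s>0\quad\text{and}\quad(\alpha\Omega-g(1))^2<\alpha s^2f(1).
\end{equation}
Likewise $+\ez$ is a hyperbolic source if and only if $s<0$ and $(\alpha\Omega-g(-1))^2<-\alpha s^2f(-1)$.
\item[(iii)] If a DW approaches the pole $n=\pm1$ exponentially, then $z$ converges at that end unless $D_\pm$ is real and negative. This exception occurs exactly if
\[
\Omega=g(\pm1)/\alpha\pm s^2/2\quad\text{and}\quad(1+\alpha^2)s^2<\pm4f(\pm1)/\alpha .
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $\sqrt{D_\pm}=X+\rmi Y$ and $\sigma=\alpha s$. Then
\[
(4X^2-\sigma^2)\big(Y^2+\tfrac{\sigma^2}4\big)=(\Im D_\pm)^2-\sigma^2\big(\tfrac{\sigma^2}4-\Re D_\pm\big)=(b-g(\pm1))^2\mp\alpha s^2f(\pm1).
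\]
This gives (ii), and (i) for $s\neq0$. Next, $\Im D_\pm=0$ means $\Omega=g(\pm1)/\alpha\pm s^2/2$, and then $D_\pm=(1+\alpha^2)s^2/4\mp f(\pm1)/\alpha$. This gives (i) for $s=0$ and the last claim in (iii).

Finally, along the DW we may read~\eqref{e:psi} as a linear equation for $\psi$ whose coefficients converge exponentially. By asymptotic integration~\cite[Ch.~3, \S8]{CL}, $\psi'/\psi$ converges if the two characteristic roots coincide or have different real parts. The other pole is treated with $1/\psi$.
\end{proof}

\section{Domain walls}\label{s:dw}
\subsection{Explicit domain walls}
We split off the affine interpolant of $g$ at $n=\pm1$:
\[
g(n)=\bar g+Gn-\Delta(n),\qquad \bar g=\frac{\beta}{1-\cc^2},\qquad G=\cc\bar g,\qquad\Delta(n)=\cc G\,\frac{1-n^2}{1-\cc n}.
\]
Let $z_0=\sqrt{-\mu+\rmi G}$ with $\Re z_0>0$. In terms of $y=z-z_0$, equation~\eqref{e:ode} becomes
\begin{equation}\label{e:y}
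y'=\big(n(2z_0+y)-\kappa\big)y+R+\rmi\Delta(n),\qquad R=h-\rmi\bar g-(\alpha+\rmi)(sz_0-\rmi\Omega).
\end{equation}
If $\Delta$ is dropped, then $y\equiv0$ is a DW when $R=0$. For $G=0$ this is the wall of~\cite{GRS}. For $G\ne0$ it is a spiralling wall, analogous to the exact fronts of the complex Ginzburg--Landau equation~\cite{vSH}. Perturbations of these walls are governed by the beta integral
\begin{equation}\label{e:beta}
I(\kappa,\zeta)=\int_\R\frac{\rme^{\kappa\tau}\,d\tau}{(\cosh\tau)^{2\zeta}}=2^{2\zeta-1}\frac{\Gamma(\zeta+\frac\kappa2)\Gamma(\zeta-\frac\kappa2)}{\Gamma(2\zeta)}\neq0,\qquad|\Re\kappa|<2\Re\zeta .
\end{equation}

Let now $\mu=-1$, $\beta\cc=0$, $R=0$, and let $0\le\Re\kappa\le2$ with $\kappa\ne2$. The equilibria $(n,z)=(-1,1)$ and $(1,1)$ of~\eqref{e:ode} have the eigenvalues $2,-2-\kappa,-2-\bar\kappa$ and $-2,2-\kappa,2-\bar\kappa$, respectively. They persist under changes of the parameters, together with a one-dimensional unstable, respectively strong stable, manifold. These manifolds are graphs over $n$, jointly smooth in $n$ and the parameters. The \emph{splitting function} $M\in\C$ is the difference of their $z$-values at $n=0$. The next lemma is a compact form of the Melnikov computations in~\cite{SOR}.

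\begin{Lemma}\label{l:M}
At these parameter values, the derivative of $M$ with respect to $R\in\C$ is multiplication by the nonzero number $\frac2{2-\kappa}I(\kappa-1,\frac32)$.
\end{Lemma}
\begin{proof}
Put $n=\tanh\tau$. The variation of either graph in a direction $r\in\C$ solves $\eta_\tau=(2\tanh\tau-\kappa)\eta+r$. With $W=\rme^{\kappa\tau}\cosh^{-2}\tau$ and $\tilde\eta=\eta-r/(\kappa-2)$ this reads
\[
(W\tilde\eta)_\tau=\frac{2r}{2-\kappa}\,\rme^{(\kappa-1)\tau}\cosh^{-3}\tau .
\]
For the unstable manifold, $\tilde\eta$ is bounded as $\tau\to-\infty$. For the strong stable manifold, $\tilde\eta=O(\rme^{-2\tau})$ as $\tau\to\infty$. In both cases $W\tilde\eta\to0$, and integration up to $\tau=0$ gives the claim.
\end{proof}

\subsection{Inhomogeneous domain walls}
We begin with the codim-0 case. The polarization enters through
\[
d(n)=\frac{g(1)-g(n)}{\alpha(1-n)}=\frac{\beta\cc}{\alpha(1-\cc)(1-\cc n)},\qquad \delta=\frac{\beta\cc}{\alpha(1-\cc)(1-|\cc|)} .
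\]
For $|n|\le1$ the value $d(n)$ lies between $0$ and $\delta$.

\begin{Theorem}\label{t:0}
Let $s\ne0$, and suppose that
\begin{equation}\label{e:H}
\big(\alpha\Omega-g(n)\big)^2<\alpha s^2\,(2\sgn s-n)\,f(n)\qquad\text{for all }n\in[-1,1].
\end{equation}
Then there is a DW with speed $s$ and frequency $\Omega$, unique up to translation and rotation. It is flat except possibly in the case described in Lemma~\ref{l:poles}(iii).

If $s>0$ and $\delta^2\le s^2(\delta-\mu)$, then~\eqref{e:H} is equivalent to~\eqref{e:cone}. In particular, for $\cc\ge0$ and $s^2\ge\delta$ there is a DW whenever $-\ez$ is a hyperbolic sink.
\end{Theorem}
\begin{proof}
As is usual for damped oscillators, we correct the energy by a cross term. Let $V=E-\frac{|s|}2Q$. This function is proper and bounded below on $T\mathbb S^2$, and Lemma~\ref{l:id} gives
\[
V'=-(1-n^2)\Big[\tfrac{\alpha|s|}2(2\sgn s-n)(p^2+q^2)-(b-g)q+\tfrac{|s|}2f\Big].
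\]
Condition~\eqref{e:H} says that the bracket is a definite quadratic form in $(p,q,1)$, with the sign of $s$. Hence there is $\eta>0$ such that
\[
\sgn(s)\,V'\le-\eta\,(|\uu'|^2+1-n^2)\qquad\text{on }T\mathbb S^2 .
\]
Let $s>0$. Then~\eqref{e:H} implies $f>0$, so $+\ez$ is a saddle. Its unstable orbit is bounded, and by LaSalle's principle it converges to one of the two poles. Since $V$ decreases strictly along it, the limit is $-\ez$. Every DW lies in the unstable manifold of $+\ez$, which gives uniqueness. For $s<0$ we have $f<0$, and we follow the stable orbit of the saddle $-\ez$ backwards. In both cases the other pole is hyperbolic by~\eqref{e:H} at $n=\sgn s$, so Lemma~\ref{l:poles}(iii) applies.

For the second part let $s>0$ and put $r=1-n\in[0,2]$, $k=(b-g(1))/(\alpha s)$ and $\ell=f(1)/\alpha$. Then~\eqref{e:cone} reads $k^2<\ell$, and~\eqref{e:H} reads
\begin{equation}\label{e:H2}
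(k+rd/s)^2<(1+r)\big(\ell+r(d-\mu)\big).
\end{equation}
At $r=0$ the two conditions agree. By the Cauchy--Schwarz inequality, the left-hand side of~\eqref{e:H2} is at most $(1+r)(k^2+rd^2/s^2)$. So it suffices that $d^2\le s^2(d-\mu)$. This holds for $d=0$ and $d=\delta$, and by convexity in between.
\end{proof}

\begin{Remark}
For $\beta\cc=0$ we have $\delta=0$. Thus for every $h>\beta/\alpha-\mu$ a DW exists in the whole cone $|\Omega-\beta/\alpha|<s\sqrt{h+\mu-\beta/\alpha}$, as predicted in~\cite{GRSV}. The explicit walls with $h>h^*$ lie in this cone, and~\eqref{e:H} is an open condition. So Theorem~\ref{t:0} contains the existence statement of~\cite[Theorem~1]{SOR}.
\end{Remark}

We turn to the center case
\begin{equation}\label{e:center}
\Omega=g(1)/\alpha+s^2/2,\qquad 0<s<s^*:=2\sqrt{\frac{f(1)}{\alpha(1+\alpha^2)}} .
\end{equation}
The endpoint $s^*$ is the linear spreading speed of~\cite{GRSV,RS}.

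\begin{Theorem}\label{t:c}
Suppose that
\[
h>\frac{\beta}{\alpha(1-\cc)}-\mu+\frac94(1+\alpha^2)|\delta|,
\]
so that $\mathcal I=(3\sqrt{|\delta|},s^*]$ is not empty. For every $s\in\mathcal I$ there is a DW with speed $s$ and frequency $g(1)/\alpha+s^2/2$. It is non-flat for all $s\in\mathcal I$ outside a set that has no accumulation point in $\mathcal I$. For $s=s^*$ it is flat, and $|\uu(\xi)+\ez|\sim c\,\xi\,\rme^{-\alpha s^*\xi/2}$ as $\xi\to\infty$, with some $c>0$.
\end{Theorem}

The proof is in Appendix~\ref{a:c}. For $\beta\cc=0$ the hypothesis is $h>\beta/\alpha-\mu$. This threshold is sharp, because by Lemma~\ref{l:poles} all DWs are flat when $|h-\beta/\alpha|<-\mu$. The theorem also covers the high-field simulation in~\cite[Fig.~1]{RS}, where $\alpha=1$, $\beta=\frac34$, $\mu=-1$, $\cc=\frac12$ and $h=10$. For these values the threshold is $9.25$.

Flat DWs occur in the center case as well. The next result is consistent with~\cite[Theorem~2]{SOR}, but not with the expectation expressed there on numerical grounds.

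\begin{Proposition}\label{p:flat}
For fixed $\alpha,\beta,\mu$ there is a smooth curve $\cc\mapsto(h,s)$, defined for small $|\cc|$ and equal to $(h^*,2\sqrt{-\mu}/\alpha)$ at $\cc=0$, along which a flat DW satisfying~\eqref{e:center} exists.
\end{Proposition}
\begin{proof}
Scale to $\mu=-1$ and impose $\Omega=g(1)/\alpha+s^2/2$. For $\cc=0$,
\[
R=h-\beta/\alpha-s^2/2-\alpha s+\rmi(\alpha s^2/2-s).
\]
At $(h,s)=(h^*,2/\alpha)$ we have $R=0$ and $\kappa=2+2\rmi/\alpha$, and the map $(h,s)\mapsto R$ has Jacobian determinant $\alpha s-1=1$. For $R=0$ the function $M$ vanishes for all nearby $\kappa$. By Lemma~\ref{l:M} and the implicit function theorem, we can therefore solve $M=0$ for $(h,s)$ in terms of $\cc$. The resulting orbit joins two equilibria of~\eqref{e:ode}, so the DW is flat. Finally, $D_+=-\alpha^{-2}$ at $\cc=0$, so $s<s^*$ for small $|\cc|$.
\end{proof}

In the codim-2 case both poles are saddles, and two parameters have to be adjusted.

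\begin{Theorem}\label{t:2}
For all $\alpha,\beta,\mu,\cc$ there is $s_1>0$ with the following property. For every $s\in[-s_1,s_1]$ there are $h$ and $\Omega$ for which both poles are saddles and a flat DW with speed $s$, frequency $\Omega$ and $\theta'>0$ exists. For $s=0$ the profile and the numbers $a=h-\Omega$ and $b=\alpha\Omega$ can be chosen independently of $\alpha$.
\end{Theorem}

The proof is in Appendix~\ref{a:2}. Its main step is an a priori estimate showing that standing walls cannot lose their monotonicity, however strong the spin torque is.

For $\beta\cc\ne0$, the identity for $J'$ shows that the number $b$ of a standing wall lies strictly between $g(-1)$ and $g(1)$. Since $f(\pm1)=\alpha(a\pm\mu)+b-g(\pm1)$, for small $\alpha$ these walls lie in the regime where both poles are stable in~\eqref{LLGS} if $\cc>0$, and where both are unstable if $\cc<0$. Theorem~\ref{t:0} applies in neither regime.

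\begin{Corollary}
For all $\alpha>0$, $\mu<0$, $\beta\ge0$ and $\cc\in(-1,1)$, every $s\in\R$ is the speed of a flat DW at some applied field. Non-flat DWs exist at all sufficiently large fields.
\end{Corollary}
\begin{proof}
For $s\neq0$, fix $\Omega$ different from the two values in Lemma~\ref{l:poles}(iii). Then~\eqref{e:H} holds once $h\sgn s$ is large. The remaining claims follow from Theorems~\ref{t:2} and~\ref{t:c}.
\end{proof}

Our last result concerns arbitrary fields. It is perturbative, but it is uniform in $\alpha$ and $h$, and its first alternative is also uniform in $\beta$ and $\mu$. The proof is in Appendix~\ref{a:all}.

\begin{Theorem}\label{t:all}
There is an absolute constant $\varepsilon_0>0$ such that, if
\[
|\cc|\le\varepsilon_0\qquad\text{or}\qquad\beta\cc^2\le\varepsilon_0(1-\cc^2)|\mu|,
\]
then a flat DW exists for every $\alpha>0$ and every $h\in\R$.
\end{Theorem}

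\section{Discussion and outlook}\label{s:disc}
We have shown that DWs of all three types found in~\cite{SOR} exist for every polarization ratio and every current. The natural remaining statement is that a DW exists for \emph{every} choice of $(\alpha,\beta,\mu,\cc,h)$, and we have neither proved nor disproved it. By Theorem~\ref{t:0} it holds whenever $f$ has no zero in $[-1,1]$, which leaves a bounded interval of fields. Theorem~\ref{t:all} fills this interval under its smallness condition. Without that condition, Theorem~\ref{t:2} provides walls only at the fields that it selects. The monotonicity estimate in Lemma~\ref{l:mono} relies on $s=0$, and we do not know how far it extends to moving walls.

Uniqueness of the walls in Theorem~\ref{t:2} also remains open, as does the dynamic stability of the walls constructed here. For the stability question, the wall with speed $s^*$ is the natural first candidate, since the simulations in~\cite{GRSV,RS} select this speed at high fields.

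\begin{thebibliography}{9}
\bibitem{Parkin} S.~S.~P. Parkin, M.~Hayashi and L.~Thomas. Magnetic domain-wall racetrack memory. \emph{Science} 320 (2008), 190--194.
\bibitem{SOR} L.~Siemer, I.~Ovsyannikov and J.~D.~M. Rademacher. Inhomogeneous domain walls in spintronic nanowires. \emph{Nonlinearity} 33 (2020). arXiv:1907.07470.
\bibitem{GRS} A.~Goussev, J.~M. Robbins and V.~Slastikov. Domain-wall motion in ferromagnetic nanowires driven by arbitrary time-dependent fields: an exact result. \emph{Phys. Rev. Lett.} 104 (2010), 147202.
\bibitem{MR} C.~Melcher and J.~D.~M. Rademacher. Pattern formation in axially symmetric Landau--Lifshitz--Gilbert--Slonczewski equations. \emph{J. Nonlinear Sci.} 27 (2017), 1551--1587.
\bibitem{GRSV} A.~Goussev, J.~M. Robbins, V.~Slastikov and S.~Vasylkevych. Dynamics of ferromagnetic domain walls under extreme fields. \emph{Phys. Rev. B} 101 (2020). arXiv:1902.04968.
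\bibitem{RS} J.~D.~M. Rademacher and L.~Siemer. Domain wall motion in axially symmetric spintronic nanowires. \emph{SIAM J. Appl. Dyn. Syst.} 20 (2021). arXiv:2012.01343.
\bibitem{CL} E.~A. Coddington and N.~Levinson. \emph{Theory of Ordinary Differential Equations}. McGraw-Hill, 1955.
\bibitem{vSH} W.~van Saarloos and P.~C. Hohenberg. Fronts, pulses, sources and sinks in generalized complex Ginzburg--Landau equations. \emph{Physica D} 56 (1992), 303--367.
\end{thebibliography}

\section{Appendix}
\subsection{Proof of Theorem~\ref{t:c}}\label{a:c}
Let $s\in\mathcal I$, $\Omega=g(1)/\alpha+s^2/2$ and $\sigma=\alpha s$.

\medskip\noindent\emph{Existence.} In the notation of~\eqref{e:H2} we have $k=s/2$ and $\ell\ge(1+\alpha^2)s^2/4>k^2$. If $\delta\ge0$, then $\delta^2\le s^2\delta$, and the second part of Theorem~\ref{t:0} applies. If $\delta<0$, write $d=-\rho s^2$ with $0\le\rho\le\frac19$. Then~\eqref{e:H2} follows from $(\frac12-r\rho)^2\le(1+r)(\frac14-r\rho)$. This inequality holds because $r(\rho+\rho^2)\le\frac{20}{81}<\frac14$.

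\medskip\noindent\emph{A sign.} Let $K=J-s(1-n)$. We have $b-g=\alpha s^2/2+\alpha(1-n)d$, so Lemma~\ref{l:id} gives
\[
K'+\sigma K=(1-n)\big[(1+n)(b-g)-\alpha s^2\big]=\alpha(1-n)^2\big[(1+n)d-s^2/2\big].
\]
The last bracket is negative, since $2|\delta|<s^2/2$. As $K$ is bounded, $\rme^{\sigma\xi}K$ tends to $0$ at $-\infty$, and it is strictly decreasing. Hence
\begin{equation}\label{e:K}
\lim_{\xi\to\infty}\rme^{\sigma\xi}K<0 .
\end{equation}

\noindent\emph{The tail.} Put $\nu^2=-D_+=(1+\alpha^2)\big((s^*)^2-s^2\big)/4\ge0$ and $\chi=\rme^{\kappa\xi/2}\psi$. By~\eqref{e:psi},
\[
\chi''+\nu^2\chi=\rme^{\kappa\xi/2}N,\qquad N=O\big((|\psi|+|\psi'|)^3\big).
\]
All eigenvalues at $-\ez$ have real part $-\sigma/2$. So $|\psi|+|\psi'|=O(\rme^{-(\sigma/2-\epsilon)\xi})$ for every $\epsilon>0$, and $\rme^{\kappa\xi/2}N$ decays exponentially. By variation of constants there is a solution $\chi_\infty$ of $\chi_\infty''+\nu^2\chi_\infty=0$ such that $\chi-\chi_\infty$ and its derivative decay exponentially. The quantities
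\[
j=\Im(\bar\chi_\infty\chi_\infty'),\qquad\Lambda=\chi_\infty'^2+\nu^2\chi_\infty^2
\]
do not depend on $\xi$. Up to terms of fourth order, $K=-4\Im(\bar\psi\psi')-2s|\psi|^2$. Therefore $\rme^{\sigma\xi}K\to-4j$, and~\eqref{e:K} gives $j>0$.

If $s=s^*$, then $\chi_\infty=A+B\xi$, and $j>0$ forces $B\ne0$. This proves the stated asymptotics and shows that $\Lambda=B^2\ne0$. The DW is flat by Lemma~\ref{l:poles}(iii).

If $s<s^*$, then $\chi_\infty=c_+\rme^{\rmi\nu\xi}+c_-\rme^{-\rmi\nu\xi}$ has no zeros because $j>0$, and
\[
q=\frac s2-\Im\frac{\chi'}{\chi}=\frac s2-\frac{j}{|\chi_\infty|^2}+o(1),\qquad\Lambda=4\nu^2c_+c_- .
\]
The periodic function $|\chi_\infty|$ is constant only if $c_+c_-=0$. Hence the DW is non-flat whenever $\Lambda\ne0$.

\medskip\noindent\emph{Analyticity.} Translating or rotating the DW multiplies $\Lambda$ by a nonzero factor. Near any point of $\mathcal I$ we can parametrize the unstable orbit of $+\ez$ analytically in $s$. Then $(\psi,\psi')(\xi_0)$ is small and analytic in $s$ for a large fixed $\xi_0$, and
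\[
\Lambda=(\chi'^2+\nu^2\chi^2)(\xi_0)+2\int_{\xi_0}^\infty\chi'\,\rme^{\kappa\xi/2}N\,d\xi .
\]
Now let $s$ vary in a small complex neighbourhood, and treat $\psi$ and $\bar\psi$ as independent unknowns. The sink persists, and the decay estimate holds uniformly with a small fixed $\epsilon$. So the integral converges uniformly, and $\Lambda$ is analytic in $s$. Since $\mathcal I$ is connected and $\Lambda(s^*)\ne0$, the zeros of $\Lambda$ do not accumulate in $\mathcal I$.\qed

\subsection{Proof of Theorem~\ref{t:2}}\label{a:2}
Scale to $\mu=-1$. We replace $g$ by $\lambda g$ with $\lambda\in[0,1]$, and regard $a$, $b$ and $\kappa$ as independent parameters.

For $\kappa=0$ the equation contains $b$ and $g$ only through the monotone function $\gamma=\lambda g-b$. It has the two symmetries
\[
(z,\gamma)\mapsto(\bar z,-\gamma),\qquad\big(\xi,n,a,\gamma(\cdot)\big)\mapsto\big(-\xi,-n,-a,-\gamma(-\,\cdot)\big).
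\]
They allow us to assume that $\gamma$ is nondecreasing and that $a\ge0$. Put
\[
v=\theta'=p\sqrt{1-n^2},\qquad w=nq^2,\qquad F=n+w-a .
\]
Then~\eqref{e:ode} and Lemma~\ref{l:id} give
\begin{equation}\label{e:v}
\begin{gathered}
v'=-\sqrt{1-n^2}\,F,\qquad(v^2)'=-2Fn',\qquad q'=2npq-\gamma,\\
J'=-(1-n^2)\gamma,\qquad E'=-J\gamma .
\end{gathered}
\end{equation}
Consider a nonconstant orbit that leaves $+\ez$ and satisfies $v\ge0$. While $n\le0$ we have $F\le n-a$, so
\begin{equation}\label{e:north}
v^2\ge1-n^2+2a(1+n)\qquad\text{for }n\le0 .
\end{equation}
The orbit therefore crosses the equator, and we normalize it by $n(0)=0$.

\begin{Lemma}\label{l:mono}
Let $\kappa=0$ and $a\ge0$, and let $\gamma$ be smooth and nondecreasing. Suppose that an orbit leaves $+\ez$ and satisfies $|n|<1$, $v\ge0$, $J\ge0$, and $n\to1$ as $\xi\to\infty$. Then $v>0$ on $\R$.
\end{Lemma}
\begin{proof}
Suppose that $v(\xi_1)=0$, and denote values at $\xi_1$ by the index $1$. By~\eqref{e:north}, $\xi_1>0$ and $n_1>0$. Also $v'(\xi_1)=0$, so $w_1=a-n_1$. We use the orbit after $\xi_1$ to bound the torque $\gamma$. We then show that so small a torque cannot have brought the orbit to rest.

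\emph{After $\xi_1$.} Here $F\ge n_1-a=-w_1$, so $v^2\le2w_1(n-n_1)$. Since $n\to1$, this forces $w_1>0$, and hence $a>0$. Using $n'=v\sqrt{1-n^2}$, we obtain
\[
\int_{\xi_1}^\infty(1-n^2)\,d\xi\ge\sqrt{\frac{1+n_1}{2w_1}}\int_{n_1}^1\sqrt{\frac{1-n}{n-n_1}}\,dn=\frac\pi2(1-n_1)\sqrt{\frac{1+n_1}{2w_1}} .
\]
Let $\Gamma=\max\{\gamma(n_1),0\}$. Since $J\ge0$ and $\gamma$ is nondecreasing, $J_1=(1-n_1^2)\sqrt{w_1/n_1}$ is at least $\Gamma$ times the integral on the left. Thus
\begin{equation}\label{e:Gamma}
\Gamma^2\le\frac8{\pi^2}\,w_1^2\,\frac{1+n_1}{n_1}\le w_1^2\,\frac{1+n_1}{n_1}.
\end{equation}

\emph{Before $\xi_1$.} Let $Z=-v'=\sqrt{1-n^2}\,F$. Differentiation with~\eqref{e:v} gives
\begin{equation}\label{e:Z}
Z'=\big[1-n^2+(1+3n^2)q^2-nF\big]v-2nq\gamma\sqrt{1-n^2}.
\end{equation}
Consider points of $(0,\xi_1]$ at which $Z\ge0$. There $0<n\le n_1$, $F\ge Z$ and $\gamma\le\Gamma$. Moreover $w=a-n+F$ lies in $[w_1+F,\,a+F]$. Since $w_1\le a$, the bracket in~\eqref{e:Z} is at least
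\[
\big(\tfrac1n+3n\big)w_1+\big(\tfrac1n+2n\big)F\ \ge\ 2\sqrt3\,w_1+2\sqrt2\,Z\ \ge\ 2\sqrt3\,w_1\sqrt{1+Z/a}.
\]
Next we use~\eqref{e:Gamma}, together with $n(1+n_1)/n_1\le1+n$ and $(1+n)\sqrt{1-n^2}\le\frac32$:
\[
\big(nq\Gamma\sqrt{1-n^2}\big)^2=\Gamma^2n(1-n^2)w\le w_1^2(1+n)(1-n^2)(a+F)\le\tfrac32w_1^2(a+Z).
\]
Since $nq\ge0$, it follows with $v_*=\sqrt{a/2}$ that
\[
Z'\ge2\sqrt3\,w_1\sqrt{1+Z/a}\;(v-v_*).
\]
Consequently, the function
\[
H=\int_0^Z\frac{\zeta\,d\zeta}{\sqrt{1+\zeta/a}}+\sqrt3\,w_1(v-v_*)^2
\]
satisfies $H'\ge0$ at all such points.

By~\eqref{e:north}, $v(0)\ge\sqrt{1+2a}>2v_*$, whereas $v(\xi_1)=0$. So there is $\xi_2\in(0,\xi_1)$ with $v(\xi_2)>2v_*$ and $Z(\xi_2)>0$. Let $\xi_3\le\xi_1$ be the next zero of $Z$. Then $0\le v(\xi_3)<v(\xi_2)$, and hence $|v(\xi_3)-v_*|<|v(\xi_2)-v_*|$. This gives $H(\xi_3)<H(\xi_2)$, a contradiction.
\end{proof}

Let $\mathcal U$ be the set of parameters $(a,b,\lambda,\kappa)$ for which both poles are saddles and for which the unstable orbit of $+\ez$ and the stable orbit of $-\ez$ join their poles to the equator with $p>0$ throughout. Along these orbits $p$ tends to a positive limit at the pole, so $\mathcal U$ is open. As in \S\ref{s:dw}, let $M$ be the difference of their $z$-values at the equator. This function is continuous on $\mathcal U$. Its zeros are exactly the parameters in $\mathcal U$ that admit a DW with $\theta'>0$, and these DWs are flat.

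\begin{Lemma}\label{l:comp}
The set $\mathcal Z$ of zeros of $M$ in $\mathcal U\cap\{\kappa=0\}$ is compact.
\end{Lemma}
\begin{proof}
Take a sequence in $\mathcal Z$. After passing to a subsequence and applying the symmetries, we may assume that the functions $\gamma_j$ are nondecreasing and that $a_j\ge0$. Along each DW, $J$ vanishes at both ends, and $J'$ can change sign only from positive to negative. So $J\ge0$ and $\gamma_j$ has a zero in $[-1,1]$. In particular $b_j$ is bounded.

Suppose that $a_j\to\infty$. After rescaling $\xi$ by $\sqrt{a_j}$, the equations on $T\mathbb S^2$ converge to that of the spherical pendulum, $C\equiv1$. The unstable orbit of its saddle $+\ez$ is $\theta=4\arctan\rme^\xi$, which passes through $-\ez$ and rises again. By continuous dependence, $n$ is not monotone for large $j$, a contradiction.

We may thus assume that the parameters converge. For the limit, $D_-=1+a-\rmi\gamma(-1)$ has positive real part, so $+\ez$ is a saddle. After translation and rotation, the DWs converge in $C^1_{\mathrm{loc}}$ to its unstable orbit, which therefore satisfies $n'\ge0$ and $J\ge0$. This orbit does not meet a pole at finite $\xi$. Otherwise it would do so with nonzero velocity, and $n$ would have a strict local extremum. By~\eqref{e:north}, $n$ increases to a limit $n_\infty\in(0,1]$. We distinguish two cases.

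\emph{Case $\gamma(n_\infty)>0$.} Since $J\ge0$, equation~\eqref{e:v} forces $n_\infty=1$. Then $D_+=1-a+\rmi\gamma(1)$ is not real, so $-\ez$ is a saddle. Moreover $E$ is eventually nonincreasing, so $\uu'$ and $\uu''$ are bounded for $\xi\ge0$. As $\uu$ converges, $\uu'\to0$, and the orbit is a DW.

\emph{Case $\gamma(n_\infty)\le0$.} Now $J$ is nondecreasing, and hence so are $q$ and $F$ for $\xi\ge0$. If $F\le0$ for all $\xi\geq0$, then $v\ge v(0)>0$ there, which contradicts $\theta<\pi$. So $F$ is eventually bounded below by a positive constant, and $v\ge0$ forces $n_\infty=1$. From $(v^2)'=-2Fn'$ we see that $w=nJ^2/(1-n^2)^2$ is integrable in $n$ up to $n=1$. Therefore $J\equiv0$ and $\gamma\equiv0$. Then $v^2=1-n^2+2a(1+n)$, and $\theta<\pi$ gives $a=0$. The orbit is the explicit DW, and $-\ez$ is a saddle.

In both cases Lemma~\ref{l:mono} gives $p>0$, so the limiting parameters belong to $\mathcal Z$.
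\end{proof}

By Lemma~\ref{l:comp}, the Brouwer degree of $(a,b)\mapsto M(a,b,\lambda,0)$ on the corresponding slice of $\mathcal U$ is well defined and independent of $\lambda$. For $\lambda=0$ we have $J'=(1-n^2)b$ along a DW, which gives $b=0$ and $q\equiv0$. Then $v^2=1-n^2+2a(1+n)$ gives $a=0$. So $(a,b)=(0,0)$ is the only zero. Here $R=a+\rmi b$, and by Lemma~\ref{l:M} the Jacobian determinant of $M$ is positive. The degree is therefore $1$ for all $\lambda$.

For $\lambda=1$, choose a bounded open neighbourhood of the zero set whose closure lies in the slice of $\mathcal U$. The degree on this neighbourhood remains $1$ for $\kappa=(\alpha+\rmi)s$ with $|s|$ small. For each such $s$ we obtain a zero $(a,b)$, and thus the required DW with $\Omega=b/\alpha$ and $h=a+b/\alpha$. For $s=0$ the problem for $(a,b)$ does not involve $\alpha$.\qed

\subsection{Proof of Theorem~\ref{t:all}}\label{a:all}
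If $f$ has no zero in $[-1,1]$, take $\Omega=0$ and a speed of large modulus with the sign of $f$. Then Theorem~\ref{t:0} gives a flat DW. We may therefore assume that $f$ has a zero.

We have $\|\Delta\|_\infty\le2|\cc G|$ and $(\Re z_0)^2\ge\frac12\max\{|G|,|\mu|\}$. Under either hypothesis it follows that $\|\Delta\|_\infty\le4\varepsilon_0(\Re z_0)^2$. We rescale so that $z_0=1+\rmi\rho$. Then
\[
-\mu=1-\rho^2,\qquad G=2\rho,\qquad|\rho|<1,\qquad\|\Delta\|_\infty\le4\varepsilon_0 .
\]
With $n=\tanh\tau$ and $p=1+\Re y$, equation~\eqref{e:y} becomes
\begin{equation}\label{e:F}
(1+\Re y)\,y_\tau-\big((2z_0+y)\tanh\tau-\kappa\big)y-R=\rmi\Delta(\tanh\tau).
\end{equation}
We regard the left-hand side as a smooth map of $(y,R)\in C^1_b(\R,\C)\times\C$ into $C_b(\R,\C)$. Its parameters range over the compact set
\[
|\rho|\le1,\qquad|\kappa|\le3,\qquad|\Re\kappa|\le\tfrac32 .
\]
Its derivative at $(0,0)$ is $(y,R)\mapsto W^{-1}(Wy)_\tau-R$, where $W=\rme^{\kappa\tau}(\cosh\tau)^{-2z_0}$ decays exponentially at both ends. The equation $W^{-1}(Wy)_\tau=R+\phi$ has a bounded solution if and only if $\int W(R+\phi)\,d\tau=0$, and this solution is unique. By~\eqref{e:beta}, the derivative is thus an isomorphism.

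The implicit function theorem and compactness now give absolute constants $\varepsilon_1,L>0$ with the following property. For $\|\Delta\|_\infty\le\varepsilon_1$, equation~\eqref{e:F} has a solution $(y,\hat R(\kappa))$ that depends continuously on $\kappa$ and satisfies $\|y\|_{C^1}+|\hat R|\le L\|\Delta\|_\infty$.

It remains to choose $s$ and $\Omega$ so that the number $R$ in~\eqref{e:y} equals $\hat R((\alpha+\rmi)s)$. After multiplication by $\alpha-\rmi$, the imaginary part of this equation determines $\Omega$, and the real part reads
\begin{equation}\label{e:s}
s=s_0-\frac{\Re\big[(\alpha-\rmi)\hat R((\alpha+\rmi)s)\big]}{1+\alpha^2},\qquad s_0=\frac{\alpha h-\bar g}{1+\alpha^2}.
\end{equation}
Since $f=\alpha h-\bar g-(G-\alpha\mu)n+\Delta$ has a zero, $|\alpha h-\bar g|\le|G-\alpha\mu|+4\varepsilon_0$. From $G-\alpha\mu=2\rho+\alpha(1-\rho^2)$ we get
\[
|G-\alpha\mu|\le2\sqrt{1+\alpha^2},\qquad\alpha|G-\alpha\mu|\le1+\alpha^2 .
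\]
Hence $\kappa_0=(\alpha+\rmi)s_0$ satisfies $|\kappa_0|\le2+4\varepsilon_0$ and $|\Re\kappa_0|\le1+4\varepsilon_0$. If $\varepsilon_0$ is a sufficiently small absolute constant, the right-hand side of~\eqref{e:s} is therefore defined on the interval $\{s:|(\alpha+\rmi)(s-s_0)|\le4L\varepsilon_0\}$. It maps this interval continuously into itself, so it has a fixed point.

The corresponding $z=z_0+y$ is bounded and has $p\ge\frac12$, so it defines a DW that approaches both poles exponentially. Finally, $D_\pm$ is $O(\varepsilon_0)$-close to $(z_0\mp\kappa/2)^2$, and $\Re(z_0\mp\kappa/2)\ge\frac14$. So neither $D_+$ nor $D_-$ is a negative real number, and the DW is flat by Lemma~\ref{l:poles}(iii).\qed

\end{document}
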